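\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ht}{\mathcal H_\tau}
\newcommand{\D}{\mathsf D}
\newcommand{\dg}{\mathsf D_\gamma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Filippas and Oksanen showed that, on a Lorentzian manifold foliated by null cones, the boundary traces of one wave per cone determine the potential in $\Box_g+q$ with Lipschitz stability. We give a short proof of their theorem that uses no Carleman estimate. Summing ordinary energy currents over the cones produces a vector field whose divergence dominates $|q_1-q_2|^2$ pointwise. The result then follows from the divergence theorem.
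\end{abstract}

\title[An energy proof of Lorentzian stability]{An energy proof of stability for a formally determined Lorentzian inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

In a fixed conformal class, the Lorentzian Calder\'on problem is to find the potential in $\Box_g+q$, where $\Box_g=-\dv_g\nabla$, from boundary values of waves. Filippas and Oksanen \cite{FO} proved that a one-parameter family of waves determines $q$ in a Lipschitz stable way. Their main tool is a Carleman estimate with boundary terms on a null cone. We prove the same theorem using the classical energy identity instead.

Throughout, $(\M,g)$ is globally hyperbolic, of dimension $1+n$ and signature $(-,+,\dots,+)$, and $M\subset\M$ is open with smooth boundary. The textbook results that we use are stated in Appendix~\ref{app}. The geometric hypothesis is that of \cite{FO}.

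\begin{assumption}[Null-cone foliation]\label{as_foliation}
There are a diamond $\D=I^+(p_-)\cap I^-(p_+)$, an interval $I$ and a smooth future-directed timelike curve $\gamma\colon I\to\D$ with the following properties. The set $\overline M$ is a compact subset of the open set $\dg=\D\setminus\gamma(I)$, and the cones
\[
\Ht=\bigl(\partial J^+(\gamma(\tau))\setminus\{\gamma(\tau)\}\bigr)\cap\D,\qquad\tau\in I,
\]
are the level sets $f^{-1}(\tau)$ of a smooth function $f\colon\dg\to I$ without critical points.
\end{assumption}

\subsection{The main stability result}

Put
\[
\varphi_\tau=f-\tau,\qquad Q_\tau=\{x\in\dg:f(x)>\tau\},\qquad
\Gamma_\tau=\overline{Q_\tau}\cap\partial M,\qquad L=-\nabla f .
\]
The integral curves of $L$ are the null generators of the cones, see Lemma~\ref{lem_monotone}. We fix a compact set $K\subset M$, an interval $[\tau_a,\tau_b]\subset I$ containing $f(K)$, and a function $\chi$ as follows.

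\begin{assumption}[On the sources]\label{as_source}
The function $\chi$ belongs to $C_c^\infty(\dg;[0,1])$ and, for each $x\in K$, it is positive somewhere on the generator segment joining $\gamma(f(x))$ to $x$.
\end{assumption}

Given a smooth, possibly complex, potential $q$ supported in $K$, let $V_{q,\tau}$ be the forward solution (Proposition~\ref{prop_wave}) of
\begin{equation}\label{eq_V}
(\Box_g+q)V_{q,\tau}=\chi\,\delta'(\varphi_\tau)\qquad\text{in }\D .
\end{equation}
We show in Section~\ref{sec_wave} that $V_{q,\tau}=\alpha\,\delta(\varphi_\tau)+v_{q,\tau}H(\varphi_\tau)$. Here $H$ is the Heaviside function, $\alpha$ is independent of $q$, and $v_{q,\tau}$ is smooth in $Q_\tau$ up to $\Ht$. The measurements are the Cauchy data of $v_{q,\tau}$ on $\Gamma_\tau$.

To define their size, take a smooth function $t$ with past-directed timelike gradient and set
\[
Z=-\frac{\nabla t}{\sqrt{-g(\nabla t,\nabla t)}},\qquad h=g+2\,g(Z,\cdot)\otimes g(Z,\cdot).
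\]
A $g$-orthonormal frame starting with $Z$ is also $h$-orthonormal. Hence $h$ is Riemannian, and $g$ and $h$ have the same volume density $dV$ and the same divergence. Let $\nu$ and $dS$ be the outward unit normal and the surface measure of $\partial M$ for $h$. For two potentials $q_1,q_2$ we write
\begin{equation}\label{eq_data}
w_\tau=v_{q_1,\tau}-v_{q_2,\tau},\qquad
\mathcal E^2=\int_{\tau_a}^{\tau_b}\!\!\int_{\Gamma_\tau}
\bigl(|w_\tau|^2+|\partial_\nu w_\tau|^2+|\nabla_h^{\tan}w_\tau|_h^2\bigr)\,dS\,d\tau ,
\end{equation}
where $\nabla_h^{\tan}$ is the gradient along $\partial M$. (In \cite{FO} a null set of values of $\tau$ is discarded, which does not change $\mathcal E$.)

Let $d$ be the least integer greater than $(n+1)/2$, let $k=3d+1$, and fix $A>0$. We call $q\in C^\infty(\M)$ \emph{admissible} when $\supp q\subset K$ and $\|q\|_{C^k}\le A$. Constants may depend on $A$ and on the geometry and source fixed above. They never depend on the admissible potentials or on $\tau\in[\tau_a,\tau_b]$.

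\begin{theorem}[{\cite[Theorem 1.6]{FO}}]\label{thm_main}
Under Assumptions~\ref{as_foliation} and~\ref{as_source}, there is a constant $C$ such that any two admissible potentials satisfy
\[
\|q_1-q_2\|_{L^2(K)}\le C\,\mathcal E .
\]
If $v_{q_1,\tau}$ and $v_{q_2,\tau}$ have the same Cauchy data on $\Gamma_\tau$ for almost all $\tau$, then $q_1=q_2$.
\end{theorem}

\subsection{An example}

The idea of the proof can be seen in Minkowski space, with $\gamma(\tau)=(\tau,0)$, $f=t-|x|$ and $L=\partial_t+\partial_r$. The energy current of a real function $u$,
\[
X[u]=\bigl(u^2+u_t^2+|\nabla_xu|^2,\ -2u_t\nabla_xu\bigr),
\]
satisfies
\[
\dv X[u]=2u_t(\Box u+u),\qquad df(X[u])\ge u^2+(u_t+u_r)^2 .
\]
At each point, add up the currents of the waves that have already arrived there:
\[
Y=e^{\sigma t}\int_{\tau_a}^{f}X[w_\tau]\,d\tau .
\]
When we compute $\dv Y$, the upper limit contributes the flux $df(X[w_\tau])$ of the wave whose front passes through the point. The transport equation on the front bounds this flux from below by $c|q_1-q_2|^2$. For large $\sigma$, the rest of the divergence can cancel only a small fraction of this term. So $\dv Y$ dominates $|q_1-q_2|^2$, while the flux of $Y$ through $\partial M$ is at most $C\mathcal E^2$.

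\subsection{Previous literature}

Carleman estimates were introduced into inverse problems by Bukhgeim and Klibanov \cite{BK}, and were combined with incoming plane waves by Rakesh and Salo \cite{RS}. Krishnan, Rakesh and Senapati \cite{KRS1,KRS2} treated time-dependent coefficients in Minkowski space. We follow their strategy: use one wave for each delay, read $q_1-q_2$ from the transport equation on the front, and integrate in the delay so that an exponential weight in time absorbs the interior error. Oksanen, Rakesh and Salo \cite{ORS} recovered metrics by a related scheme, based on a semiclassically elliptic weighted estimate.

The null-cone setting and Theorem~\ref{thm_main} are due to \cite{FO}, whose proof is the only earlier one known to us. Its authors observe that their Carleman estimate resembles an energy estimate \cite[Remarks 3.3 and 4.2]{FO}, and the gradient part of their boundary term is an energy flux. The energy current and the positivity of its flux are classical \cite[Section 4.3]{HE}, \cite[Section 24.1]{Hor}. For time-independent coefficients, energy methods have long been used in inverse problems, in one dimension \cite{Symes} and under smallness conditions \cite{Rom}.

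Our proof differs from that of \cite{FO} in three ways.
\begin{enumerate}[leftmargin=*]
\item The Carleman estimate is not needed. The stability argument requires only a small constant in front of the source term, and the energy identity already gives one. We do not conjugate the operator, convexify the weight or use a pointwise Carleman identity.
\item We integrate in $\tau$ first, at a fixed point of spacetime. This gives the pointwise inequality \eqref{eq_key}, which is integrated once over the smooth domain $M$. No integral over a cone appears, so we need neither domains with corners, nor Sard's theorem, nor the coarea formula.
\item The direct problem is handled by a finite progressive wave expansion alone, with no Borel summation. This part is only a streamlining. The expansion is classical \cite{Fri}, and \cite[Section 4.1]{FO} uses it to bound $v_{q,\tau}$. The causal argument in Lemma~\ref{lem_monotone}(a) and the transport formula \eqref{eq_R} also follow \cite[Section 2]{FO}.
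\end{enumerate}
No result of \cite{FO} is assumed below.

\subsection{Plan of the paper}

Section~\ref{sec_wave} describes the waves, Section~\ref{sec_energy} gives three pointwise inequalities for the energy current, and Section~\ref{sec_proof} proves Theorem~\ref{thm_main}. Appendix~\ref{app} lists the background on causality and on the linear wave equation.

\medskip
\noindent\textbf{AI Disclosure.} This article was written by Claude (Anthropic).

\section{Progressive wave representation}\label{sec_wave}

We work in the globally hyperbolic manifold $\D$, and take closures, supports and causal futures there. We write
\[
P=\Box_g+q,\qquad \theta=\Box_gf,\qquad T=2L+\theta .
\]

\subsection{A monotonicity lemma}

Extend $f$ to $\D$ by $f(\gamma(\tau))=\tau$. All the amplitudes will be supported in the set
\[
S=\{x\in\D:\ y\le x\text{ and }f(y)=f(x)\text{ for some }y\in\supp\chi\},
\]
which satisfies $\supp\chi\subset S\subset J^+(\supp\chi)$.

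\begin{lemma}\label{lem_monotone}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The function $f$ is continuous on $\D$, and $x\le y$ implies $f(x)\le f(y)$.
\item The field $L$ is null and future-directed. Its backward integral curve from $x\in\dg$ converges to $\gamma(f(x))$.
\item The set $S$ is closed, disjoint from $\gamma(I)$, and invariant under the forward flow of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $x\in\D$ lies in $J^+(\gamma(f(x)))\setminus I^+(\gamma(f(x)))$. Since $\gamma$ is timelike, \eqref{eq_push} gives $\gamma(s)\ll x$ when $s<f(x)$, and excludes $\gamma(s)\le x$ when $s>f(x)$. Thus, for $s\in I$, the set $\{f\ge s\}=J^+(\gamma(s))$ is closed and $\{f>s\}=I^+(\gamma(s))$ is open. Both claims follow.

(b) By (a), $g(L,\xi)=-df(\xi)\le0$ for all future-directed timelike $\xi$. As $L\ne0$, it is causal and future-directed. Let $x\in\Ht$, and let $\lambda\colon[0,1]\to\D$ be a null geodesic from $\gamma(\tau)$ to $x$. By (a), $f\circ\lambda=\tau$, so $\lambda$ meets $\gamma(I)$ only at its initial point. On $(0,1]$ we have $g(L,\dot\lambda)=-(f\circ\lambda)'=0$. Orthogonal future-directed causal vectors are null and positively proportional. Hence $L$ is null, and $\lambda|_{(0,1]}$ is an integral curve of $L$ up to reparametrization.

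(c) The set $S$ is closed because $\supp\chi$ is compact, $f$ is continuous and the relation $\le$ is closed. If $\gamma(\tau)\in S$, then some $y\in\supp\chi$ satisfies $\gamma(\tau)\le y\le\gamma(\tau)$. This forces $y=\gamma(\tau)$, contrary to $\supp\chi\subset\dg$. Invariance follows from (b) and $Lf=-g(L,L)=0$.
\end{proof}

\subsection{The progressive wave expansion}

We first invert $T$. Let $\Phi_s$ be the flow of $L$, and let $b\in C^\infty(\D)$ be supported in $S$. For $x\in\dg$, Lemma~\ref{lem_monotone} provides $s_0\le0$ with $\Phi_{s_0}(x)\notin S$. Define
\begin{equation}\label{eq_R}
(Rb)(x)=\frac12\int_{s_0}^0b(\Phi_s(x))\exp\Bigl(-\frac12\int_s^0\theta(\Phi_r(x))\,dr\Bigr)ds .
\end{equation}
By Lemma~\ref{lem_monotone}(c), this value is independent of $s_0$ and vanishes for $x\notin S$, and one $s_0$ serves for all points near $x$. So $Rb$, extended by zero to $\gamma(I)$, is smooth on $\D$ and supported in $S$. Differentiating \eqref{eq_R} shows that $TRb=b$, and that the $C^m$ norm of $Rb$ on a compact set is bounded by a constant times that of $b$ on a larger compact set.

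Put $\alpha=R\chi$. This function does not depend on $q$, and Assumption~\ref{as_source} gives
\begin{equation}\label{eq_alpha}
\min_K\alpha>0 .
\end{equation}

\begin{proposition}\label{prop_expansion}
Let $q$ be admissible and $m\ge2$. There is a continuous map $I\ni\tau\mapsto v_{q,\tau}\in C^m(\D)$ such that $V_{q,\tau}=\alpha\,\delta(\varphi_\tau)+v_{q,\tau}H(\varphi_\tau)$ and
\begin{gather}
Pv_{q,\tau}=0\quad\text{in }Q_\tau,\qquad Tv_{q,\tau}=-P\alpha\quad\text{on }\Ht,\label{eq_system}\\
|v_{q,\tau}|\le C_0\quad\text{on }K\cap Q_\tau\quad\text{for }\tau\in[\tau_a,\tau_b].\label{eq_bound}
\end{gather}
\end{proposition}

Here $C^m(\D)$ carries the topology of $C^m$ convergence on compact sets. Since $v_{q,\tau}=V_{q,\tau}$ in $Q_\tau$, the restriction of $v_{q,\tau}$ to $Q_\tau\cup\Ht$ is the same for all $m$, and is therefore smooth.

\begin{proof}
\textbf{1. The expansion.}
Define smooth functions supported in $S$, independent of $\tau$, by
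\[
a_{-1}=\alpha,\qquad a_{j+1}=-RPa_j .
\]
Let $H_j(s)=s^jH(s)/j!$ for $j\ge0$, $H_{-1}=\delta$ and $H_{-2}=\delta'$, so that $H_j'=H_{j-1}$. Since $\nabla f$ is null, the chain rule gives
\[
P\bigl(a_jH_j(\varphi_\tau)\bigr)=(Pa_j)H_j(\varphi_\tau)+(Ta_j)H_{j-1}(\varphi_\tau).
\]
This holds in all of $\D$, as every term vanishes near $\gamma(I)$. We have $Ta_{-1}=\chi$ and $Ta_{j+1}=-Pa_j$, so the sum telescopes: for $N\ge d$,
\[
P\sum_{j=-1}^Na_jH_j(\varphi_\tau)=\chi\,\delta'(\varphi_\tau)+F_\tau,\qquad F_\tau=(Pa_N)H_N(\varphi_\tau).
\]
The function $F_\tau\in C^{N-1}(\D)$ depends continuously on $\tau$ and is supported in $S\cap\{f\ge\tau\}$. Let $r_\tau$ be the forward solution of $Pr_\tau=-F_\tau$. By Proposition~\ref{prop_wave} and the Sobolev embedding $H^N_{\rm loc}\subset C^{N-d}$, the map $\tau\mapsto r_\tau\in C^{N-d}(\D)$ is continuous. By Lemma~\ref{lem_monotone}(a), $r_\tau$ vanishes on $\{f<\tau\}$, and hence also on $\Ht$. Uniqueness of forward solutions now gives the stated form of $V_{q,\tau}$, with
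\begin{equation}\label{eq_v}
v_{q,\tau}=\sum_{j=0}^N\frac{a_j\varphi_\tau^j}{j!}+r_\tau .
\end{equation}
Take $N=m+d$. The first equation in \eqref{eq_system} is \eqref{eq_V} restricted to $Q_\tau$. The second holds because $v_{q,\tau}=a_0$ on $\Ht$ and $L$ is tangent to $\Ht$.

\medskip\noindent
\textbf{2. The bound.}
Now use \eqref{eq_v} with $N=d$, which gives the same function in $Q_\tau$. By induction on $j\ge0$, the $C^l$ norm of $a_j$ on any compact set is bounded in terms of $\|q\|_{C^{l+2j}}$. As $k=3d+1$, the functions $a_0,\dots,a_d$ are thus locally bounded in $C^{d+1}$, and $F_\tau$ in $C^{d-1}$, uniformly for admissible $q$ and $\tau\in[\tau_a,\tau_b]$. Proposition~\ref{prop_wave}(b) and the Sobolev embedding then bound $r_\tau$ on $K$, and \eqref{eq_bound} follows.
\end{proof}

\section{The energy current}\label{sec_energy}

For real $u\in C^2(\D)$, the energy density and the energy current are
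\[
\rho[u]=u^2+|du|_h^2,\qquad X[u]=\bigl(u^2+g(\nabla u,\nabla u)\bigr)Z-2(Zu)\nabla u .
\]
For complex $u$, we define them by adding the expressions for the real and imaginary parts.

\begin{lemma}\label{lem_energy}
There is $c>0$ such that, for all $u\in C^2(\D)$,
\begin{equation}\label{eq_flux}
|X[u]|_h\le2\rho[u],\qquad df(X[u])\ge c\,|Tu|^2\qquad\text{on }\overline M .
\end{equation}
For each $\varepsilon>0$ there is $\sigma>0$ such that, for all such $u$ and all $q$ with $|q|\le A$,
\begin{equation}\label{eq_div}
\dv\bigl(e^{\sigma t}X[u]\bigr)\ge-\varepsilon\,e^{\sigma t}\,|(\Box_g+q)u|^2\qquad\text{on }\overline M .
\end{equation}
\end{lemma}

\begin{proof}
Since $T$ is real, it suffices to prove \eqref{eq_flux} for real $u$. Write $\nabla u=-(Zu)Z+\nabla'u$, with $\nabla'u$ orthogonal to $Z$. Then
\begin{equation}\label{eq_split}
\rho=u^2+(Zu)^2+|\nabla'u|_h^2,\qquad X=\rho Z-2(Zu)\nabla'u,
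\end{equation}
and so $|X|_h\le2\rho$. Being null and future-directed, $L$ equals $\ell(Z+\omega)$, where $\ell=-g(L,Z)>0$ and $\omega$ is a unit vector orthogonal to $Z$. Therefore
\[
df(X)=-g(L,X)=\ell\bigl(\rho+2(Zu)(\omega u)\bigr)
\ge\ell\bigl(u^2+(Zu+\omega u)^2\bigr)=\ell u^2+\ell^{-1}(Lu)^2 .
\]
As $\ell$, $\ell^{-1}$ and $\theta$ are bounded on $\overline M$, this proves \eqref{eq_flux}.

In the divergence of $X$, the two terms containing the Hessian $\nabla^2u(Z,\nabla u)$ cancel, leaving
\[
\dv X=2(Zu)\Box_gu+2uZu+\bigl(u^2+g(\nabla u,\nabla u)\bigr)\dv Z-2g(\nabla_{\nabla u}Z,\nabla u).
\]
The last three terms are together at most $C\rho$ in absolute value on $\overline M$. Also $dt(X)=(Zt)\rho$ by \eqref{eq_split}. So, for real or complex $u$,
\begin{align*}
e^{-\sigma t}\dv(e^{\sigma t}X)&\ge(\sigma Zt-C)\rho-2|Zu|\,|\Box_gu|\\
&\ge(\sigma Zt-C-A-\varepsilon^{-1})\rho-\varepsilon|(\Box_g+q)u|^2 .
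\end{align*}
Since $Zt>0$ on $\overline M$, the coefficient of $\rho$ is nonnegative for large $\sigma$.
\end{proof}

\section{Proof of the stability result}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Apply Proposition~\ref{prop_expansion} with $m=2$ to $q_1$ and $q_2$, and put $p=q_1-q_2$. Subtracting the two systems \eqref{eq_system} gives
\begin{equation}\label{eq_w}
(\Box_g+q_1)w_\tau=-p\,v_{q_2,\tau}\quad\text{in }Q_\tau,\qquad Tw_\tau=-p\,\alpha\quad\text{on }\Ht .
\end{equation}
With $c$ from \eqref{eq_flux}, set $\kappa=\frac c2\min_K\alpha^2$, which is positive by \eqref{eq_alpha}. Choose $\varepsilon>0$ with $\varepsilon(\tau_b-\tau_a)C_0^2\le\kappa$, and then $\sigma$ as in Lemma~\ref{lem_energy}.

\medskip\noindent
\textbf{1. A pointwise inequality.}
Let $\hat f=\min(\max(f,\tau_a),\tau_b)$, and define the vector field
\[
Y(x)=e^{\sigma t(x)}\int_{\tau_a}^{\hat f(x)}X[w_\tau](x)\,d\tau,\qquad x\in\dg .
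\]
The integrand and its first derivatives in $x$ are continuous in $(x,\tau)$. Hence $Y$ is locally Lipschitz, and it is $C^1$ outside the measure zero set $\mathcal H_{\tau_a}\cup\mathcal H_{\tau_b}$. At a point $x\in M$ outside this set, the Leibniz rule gives
\[
\dv Y=e^{\sigma t}\,d\hat f(X[w_\tau])\big|_{\tau=\hat f(x)}
+\int_{\tau_a}^{\hat f(x)}\dv\bigl(e^{\sigma t}X[w_\tau]\bigr)\,d\tau .
\]
The first term is at least $2\kappa e^{\sigma t}|p|^2$. Indeed, if $\tau_a<f(x)<\tau_b$, then $\hat f=f$ near $x$, and we use \eqref{eq_flux} and the second equation in \eqref{eq_w} on the cone through $x$. Otherwise $d\hat f$ and $p$ both vanish at $x$.

The second term is at least $-\kappa e^{\sigma t}|p|^2$. Indeed, $x\in Q_\tau$ whenever $\tau_a<\tau<\hat f(x)$. So \eqref{eq_div}, the first equation in \eqref{eq_w} and \eqref{eq_bound} bound the integrand from below by $-\varepsilon C_0^2e^{\sigma t}|p|^2$. We conclude that
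\begin{equation}\label{eq_key}
\dv Y\ge\kappa\,e^{\sigma t}|q_1-q_2|^2\qquad\text{almost everywhere in }M .
\end{equation}

\medskip\noindent
\textbf{2. Integration.}
The divergence theorem applies to the Lipschitz field $Y$. Together with $|X|_h\le2\rho$ and Fubini's theorem, it gives
\[
\kappa\int_Me^{\sigma t}|q_1-q_2|^2\,dV\le\int_{\partial M}h(Y,\nu)\,dS
\le2\int_{\tau_a}^{\tau_b}\!\!\int_{\partial M\cap Q_\tau}e^{\sigma t}\rho[w_\tau]\,dS\,d\tau .
\]
On $\partial M$, the density $\rho[w_\tau]$ is the integrand in \eqref{eq_data}. Since $t$ is bounded on $\overline M$, the stability estimate follows.

Finally, if $w_\tau=\partial_\nu w_\tau=0$ on $\Gamma_\tau$, then $\rho[w_\tau]=0$ on the open subset $\partial M\cap Q_\tau$ of $\partial M$. When this holds for almost all $\tau$, the last display gives $q_1=q_2$.
\end{proof}

\begin{remark}
By \eqref{eq_split}, $Y$ takes values in the closed future cone. Hence $h(Y,\nu)\le0$ at the points of $\partial M$ where every future-directed timelike vector points into $M$. The data at these points can be omitted from $\mathcal E$.
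\end{remark}

\appendix

\section{Facts from Lorentzian geometry and wave equations}\label{app}

We write $x\ll y$, or $y\in I^+(x)$, if a future-directed timelike curve runs from $x$ to $y$. We write $x\le y$, or $y\in J^+(x)$, if a future-directed causal curve does, or if $x=y$. On a globally hyperbolic manifold the following hold \cite[Chapter 14]{ON}. The relation $\le$ is a closed partial order, $I^+(x)$ is the interior of $J^+(x)$, and
\begin{equation}\label{eq_push}
x\ll y\le z\quad\text{or}\quad x\le y\ll z\qquad\Longrightarrow\qquad x\ll z .
\end{equation}
Each point of $J^+(x)\setminus I^+(x)$ other than $x$ is reached from $x$ by a future-directed null geodesic. A smooth function with past-directed timelike gradient exists by \cite{BS}.

By \eqref{eq_push}, a causal curve with endpoints in $\D$ stays in $\D$. So $\D$ inherits the causal relations of $\M$ and is itself globally hyperbolic. We use the well-posedness of the wave equation on $\D$ in the following form.

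\begin{proposition}\label{prop_wave}
Let $B\subset\D$ be compact, let $q$ be smooth and supported in $K$, and let $F$ be a distribution on $\D$ supported in $J^+(B)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The equation $(\Box_g+q)u=F$ has exactly one distributional solution supported in $J^+(B)$, called the forward solution. It is supported in $J^+(\supp F)$.
\item If $N\ge1$ is an integer and $F\in H^{N-1}_{\rm loc}(\D)$, then $u\in H^N_{\rm loc}(\D)$. For each open $U\Subset\D$ there is an open $U'\Subset\D$, independent of $F$ and $q$, with
\[
\|u\|_{H^N(U)}\le C_N\|F\|_{H^{N-1}(U')} .
\]
The constant $C_N$ is independent of $F$, and depends on $q$ only through an upper bound for $\|q\|_{C^{N-1}}$.
\end{enumerate}
\end{proposition}

We apply this with $B=\supp\chi$. For (a), see \cite[Chapter 3]{BGP} and \cite[Section 4]{Bar}. Part (b) is the energy estimate for the Cauchy problem \cite[Section 23.2]{Hor}, localized by finite speed of propagation. For $N=1$ the potential enters that estimate only through $\sup|q|$. For larger $N$, the stated dependence on $q$ follows by induction, by taking $U\supset K$ and applying the estimate without potential to $\Box_gu=F-qu$.

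\end{document}
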